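# Sharp finite-run bounds on multiparameter Heisenberg scaling in optical metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many parameters of a passive optical network can a few nonclassical sources estimate beyond the shot-noise limit? Rai, Facchi and Tamma showed that, with $k$ squeezed inputs and coherent light, the Heisenberg-scaling part of the quantum Fisher information matrix has rank at most $k(k+3)/2$. We determine how many parameter combinations can be estimated when the network is used a fixed number $\nu$ of times. For every measurement, at most $k(k+3)/2-t(t+1)/2$ combinations can beat shot-noise scaling, where $t=\max\{k+1-\nu,0\}$. For a single run this number is $k$. If the $k$ ports carry arbitrary non-Gaussian light, possibly entangled with a memory and prepared adaptively, the bound is $k(k+2)-t^2$. Both bounds are attained with error of order $1/N$ in the photon number $N$, for all $k$ and $\nu$. For squeezed probes we also find, for every network, the exact space of combinations with Heisenberg scaling, and we show that no other combination beats shot noise. In the network known to saturate the rank bound, $k$ runs enhance no combination, while $k+1$ runs enhance all of them.

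## I. Introduction

Squeezed light can lower the error of an interferometric measurement from the shot-noise scaling $N^{-1/2}$ to the Heisenberg scaling $N^{-1}$ [1,2]. A large interferometer, however, has many more unknown parameters than there are nonclassical sources to probe it. One therefore needs to know how many parameters can share this enhancement.

Rai, Facchi and Tamma [3] studied this problem through the quantum Fisher information matrix (QFIM). For $p$ parameters and $k$ single-mode squeezed states (SMSS) they wrote $\mathcal F=N^2\mathcal F_{\rm HS}+O(N)$ and proved the tight bound $\operatorname{rank}\mathcal F_{\rm HS}\le\min\{p,k(k+3)/2\}$. Weimar *et al.* [4] used this count to design probes and homodyne readouts for scattering media, and related Fisher-information counts hold for other systems [5,6]. These results describe the limit of many repetitions. With finite data the Fisher information can overstate the precision [7–9], and lower bounds that avoid it are known for covariant problems [10]. Query and copy numbers have also been studied for learning Gaussian unitaries and states [11,12]. To our knowledge, none of these works determines how many parameters a given number of runs can enhance.

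In this article we solve that problem. Each generator of the network defines a quadratic function of the input amplitudes. The QFIM counts how many of these functions are *linearly* independent. We show that $\nu$ runs are limited by how many of their $\nu$-fold sums are *algebraically* independent. The resulting maximum is strictly below $k(k+3)/2$ for $\nu\le k$ and equals it for $\nu\ge k+1$. The bound excludes every scaling better than shot noise, and it extends to non-Gaussian probes and adaptive strategies. We also construct measurements that attain it.

## II. Multiparameter finite-run model

Let $U(\phi)\in{\rm U}(M)$ be twice continuously differentiable in $\phi\in\mathbb R^p$ near the operating point $\phi=0$. A known unitary can be undone at the output, so we take $U(0)=I$ and write

$$\partial_iU(0)=A_i+iB_i=iH_i,\qquad H_v=\sum_i v_iH_i. \tag{1}$$

Here $A_i$ is real antisymmetric, $B_i$ is real symmetric and $H_i$ is Hermitian. The same subscript convention is used for all quantities linear in the generators.

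A *strategy* uses the network $\nu$ times. Before each run, an arbitrary quantum operation on the previous output and a memory prepares the next input. A final measurement returns the estimate. This includes entangled parallel probes, multiple passes and feedback. Each input has mean photon number at most $N$, and $M$ and $\nu$ stay fixed as $N$ grows.

We describe the nonclassical resources by the region of phase space that they occupy. The input of run $j$ is *confined* to a real affine subspace $\mathcal A_j\subset\mathbb C^M$ if its Husimi (heterodyne) distribution $\mathcal Q_j$ obeys

$$\int \operatorname{dist}(z,\mathcal A_j)^2\,\mathcal Q_j(z)\,d^{2M}z\le\kappa, \tag{2}$$

with $\kappa$ independent of $N$. This condition and the photon-number constraint are imposed for all $\phi$ in the prior range. Three cases matter, and $\kappa=M$ suffices in each.

- **Squeezed inputs.** The first $k$ ports carry $p$-squeezed SMSS, the others carry vacuum, and the whole state is displaced by $\alpha\in\mathbb C^M$. Then $\mathcal A=\alpha+\mathbb R^k$. This is the setting of Ref. [3].
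- **General $k$-port inputs.** The first $k$ ports carry any state, and the others carry fixed coherent states. Then $\mathcal A=\alpha+\mathbb C^k$.
- **Unrestricted inputs.** Then $\mathcal A=\mathbb C^M$.

The central object is the quadratic map

$$F:\mathcal A_1\times\dots\times\mathcal A_\nu\to\mathbb R^p,\qquad F_i(z_1,\dots,z_\nu)=\sum_{j=1}^\nu z_j^\dagger H_iz_j. \tag{3}$$

We denote by $d$ the maximal rank of its Jacobian.

A set of $n$ independent parameter combinations is a vector $\lambda=L\phi$, where $L$ is a fixed $n\times p$ matrix of rank $n$. With $|\cdot|$ the maximum norm on parameters, the worst-case success probability of an estimate $\hat\lambda$ is

$$\mathcal P(\epsilon,\delta)=\inf_{|\phi|\le\delta}\Pr\nolimits_\phi\big(|\hat\lambda-L\phi|\le\epsilon\big). \tag{4}$$

We assume that $\phi$ is known beforehand to shot-noise accuracy, $\delta=R/\sqrt N$, as is customary for squeezed-light networks [13]. We use two notions.

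- The combinations *beat shot noise* if $\limsup_N\mathcal P(\epsilon_N,R/\sqrt N)>0$ for some $R>0$ and some $\epsilon_N=o(N^{-1/2})$.
- They have *Heisenberg scaling* if $\lim_{T\to\infty}\liminf_N\mathcal P(T/N,R/\sqrt N)=1$ for every $R>0$.

The second notion implies the first. Our upper bounds exclude the first, and our constructions achieve the second.

## III. Multiparameter Heisenberg scaling in $\nu$ runs

We begin with a bound that holds for all strategies at finite photon number.

**Proposition 1.** *Let the inputs be confined to $\mathcal A_1,\dots,\mathcal A_\nu$, and let $n>d$. There are constants $K$ and $N_0$, depending only on $U$, $L$, $\nu$ and $\kappa$, such that every strategy satisfies*

$$\mathcal P(\epsilon,\delta)\le K\Big(\frac{\epsilon}{\delta}+\delta\sqrt N\Big) \tag{5}$$

*for $N\ge N_0$ and $0<\epsilon\le\delta\le N^{-1/2}$. The subspaces may also be chosen using earlier measurement outcomes from a countable set. In that case Eq. (2) is averaged over the outcomes, and $d$ is maximized over them.*

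Choosing $\delta=\epsilon^{1/2}N^{-1/4}$ bounds the success probability by $2K(\epsilon\sqrt N)^{1/2}$. Hence at most $d$ combinations can beat shot noise.

The same conclusion holds for the mean-square error. Take $\delta$ to be a small multiple of $N^{-1/2}$ and $\epsilon$ a small multiple of $\delta$. Then $\mathcal P\le1/2$, so the worst-case mean-square error of $n>d$ combinations is at least a constant times $1/N$. No unbiasedness is assumed. The proof is in Secs. I–III of the Supplemental Material (SM).

Bounding $d$ over all networks gives the main result.

**Corollary 1.** *Let $t=\max\{k+1-\nu,0\}$, and let every run use the same subspace $\mathcal A$. In any passive network, the number $n$ of combinations that beat shot noise satisfies*

$$n\le\min\Big\{p,\ \frac{k(k+3)}2-\frac{t(t+1)}2\Big\} \tag{6}$$

*for squeezed inputs, and*

$$n\le\min\big\{p,\ k(k+2)-t^2\big\} \tag{7}$$

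*for general $k$-port inputs. If the ports and coherent amplitudes are changed between runs, even using earlier outcomes, then $n\le\nu k$ and $n\le2\nu k$, respectively.*

For $\nu\le k+1$, the second entry in Eq. (6) equals $\nu k-(\nu-1)(\nu-2)/2$. Ten squeezers, for example, allow 10, 20 and 29 combinations in one, two and three runs. The Fisher count of 65 needs eleven runs. Equation (7) requires only a bound on the *mean* photon number, a constraint under which the QFIM itself is unbounded.

Equation (6) also raises the number of squeezers needed for a given task.

**Corollary 2.** *Let $p\ge(\nu-1)(\nu+2)/2$. With the same squeezed inputs in each of $\nu$ runs, all $p$ parameters can beat shot noise only if*

$$k\ge\Big\lceil\frac p\nu+\frac{(\nu-1)(\nu-2)}{2\nu}\Big\rceil. \tag{8}$$

At fixed $\nu$ this requirement is linear in $p$, whereas the QFIM requires only $k\gtrsim\sqrt{2p}$ [3]. Both corollaries are proved in Sec. IV of the SM.

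We next identify which combinations the Gaussian probe of Ref. [3] can estimate. Let the squeezing parameters satisfy $e^{2r_a}/N\to\sigma_a\in(0,\infty)$. Let the displacement be $\alpha=\sqrt N\alpha_0$, with $\alpha_0$ fixed and possibly zero. With $P$ the projector onto the squeezed ports, define

$$C_i=PB_iP,\qquad g_i=P(B_i\operatorname{Re}\alpha_0+A_i\operatorname{Im}\alpha_0),\qquad f_i(x)=x^{\mathsf T}C_ix+2g_i^{\mathsf T}x, \tag{9}$$

for $x\in\mathbb R^k$. Up to normalization, $C_i$ and $g_i$ are the quantities of Ref. [3], where $\mathcal F_{\rm HS}$ is shown to be their Gram matrix. Thus

$$\ker\mathcal F_{\rm HS}=\{v: C_v=0,\ g_v=0\}.$$

Substituting $z_j=\sqrt N(\alpha_0+x_j)$ in Eq. (3), and dropping a constant and a factor $N$, gives $F(X)=\sum_jf(x_j)$ with $X=(x_1,\dots,x_\nu)$. Let $J(X)$ be its $p\times k\nu$ Jacobian, and set

$$\mathcal W_\nu=\{w\in\mathbb R^p:\ w\in\operatorname{range}J(X)\text{ for almost every }X\}. \tag{10}$$

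**Proposition 2.** *Consider $\nu$ copies of the output of this Gaussian probe, with all $p$ parameters unknown.*

*(a) A single joint measurement gives Heisenberg scaling for all combinations $w\cdot\phi$ with $w\in\mathcal W_\nu$.*

*(b) If $w\notin\mathcal W_\nu$, no measurement beats shot noise for $w\cdot\phi$.*

There is therefore no intermediate scaling for these probes. The proof is in Secs. V and VI of the SM. It also fixes the operational meaning of the Fisher rank.

**Corollary 3.** *For every network and every $\nu\ge k+1$, one has $\mathcal W_\nu=\operatorname{range}\mathcal F_{\rm HS}$. If $p=\operatorname{rank}\mathcal F_{\rm HS}=k(k+3)/2$, as in the saturating network of Ref. [3], then*

$$\mathcal W_\nu=\{0\}\quad(\nu\le k),\qquad \mathcal W_\nu=\mathbb R^p\quad(\nu\ge k+1). \tag{11}$$

In that network every eigenvalue of the QFIM grows as $N^2$. Nevertheless, $k$ runs cannot enhance even one combination while the others are unknown.

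## IV. Physical interpretation and saturation of the bounds

The count in Eq. (6) has a simple picture. In run $j$ the antisqueezed quadratures take a large random value, proportional to $x_j$. The network then shifts the $k$ squeezed quadratures by an amount proportional to $C_\phi x_j+g_\phi$. Each run thus probes an unknown affine map at one point and supplies $k$ numbers. The symmetry of $C_\phi$ makes $\binom{\nu-1}2$ of the $\nu k$ numbers redundant, and $k+1$ points fix the map. The QFIM averages over $x_j$, so it registers all directions at once.

The bounds are attained by the following networks, which build on the construction of Ref. [3].

**Proposition 3.** *Let $\mathcal S_\nu$ be the real vector space of matrices*

$$H=\begin{pmatrix}C&g\\ g^\dagger&0\end{pmatrix},\qquad C=C^\dagger\in\mathbb C^{k\times k},\quad g\in\mathbb C^k,\quad C_{ab}=0\ \text{ if }a,b\ge\nu. \tag{12}$$

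*Consider the $(k+1)$-port network $U(\phi)=\prod_\ell e^{i\phi_\ell H_\ell}$, with a coherent state of real amplitude proportional to $\sqrt N$ in the last port.*

*(a) Let the $H_\ell$ be a basis of the real matrices in $\mathcal S_\nu$. Then $k$ SMSS give Heisenberg scaling in $\nu$ runs for all $k(k+3)/2-t(t+1)/2$ parameters.*

*(b) Let the $H_\ell$ be a basis of $\mathcal S_\nu$. Then $k$ two-mode squeezed vacua, with the idlers retained, give Heisenberg scaling in $\nu$ runs for all $k(k+2)-t^2$ parameters.*

Fixing some parameters at zero gives every smaller $p$, so Eqs. (6)–(8) are sharp. The bounds $\nu k$ and $2\nu k$ are reached by taking $\nu$ disjoint single-run networks and probing one in each run. Part (b) also shows that, when idlers are available, non-Gaussian probes cannot raise the maximal count.

Removing all restrictions on the input gives a criterion for any given network.

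**Corollary 4.** *For any passive network and any $\nu$, the following are equivalent.*

*(i) Some strategy with unrestricted inputs beats shot noise for all $p$ parameters in $\nu$ runs.*

*(ii) There are $\nu$ coherent-state probes whose total QFIM is nonsingular.*

*(iii) In $\nu$ runs, $M$ two-mode squeezed vacua with retained idlers give Heisenberg scaling for all $p$ parameters.*

*In particular, $M$ runs are necessary and sufficient for the $M^2$ parameters of ${\rm U}(M)$.*

The least number of runs needed for Heisenberg scaling is thus the least number of laser probes that determine the parameters to first order. Entanglement and feedback cannot lower it. Proposition 3 and Corollary 4 are proved in Sec. VII of the SM.

## V. Conclusion

We have determined the largest number of parameters of a passive network that $k$ nonclassical inputs can enhance in $\nu$ runs. For squeezed inputs it grows from $k$ in one run to the Fisher count $k(k+3)/2$ in $k+1$ runs. For arbitrary $k$-port inputs it grows from $2k$ to $k(k+2)$. Beyond these numbers, no strategy in the corresponding class improves on shot-noise scaling.

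The upper bounds hold both in probability and for the mean-square error. Attainability is proved in probability, for lossless networks and with a shot-noise prior estimate. We do not claim optimal constants or a mean-square error of order $N^{-2}$. The measurement that we construct is collective and in general non-Gaussian, and finding a simple optical implementation remains open.

---

# Supplemental Material

Throughout, $K$ denotes a constant that may change from line to line. It does not depend on $N$, on the strategy or on the subspaces $\mathcal A_j$. The Fock-space unitary $\hat U$ is defined by $\hat U^\dagger\hat a\hat U=U\hat a$ and leaves the vacuum invariant.

## I. Commuting form of the network

In this section we show that, below the shot-noise scale, the network acts as a family of commuting phase shifts.

Attach $M$ vacuum modes $\hat b$ and set $\hat z_m=\hat a_m+\hat b_m^\dagger$. These are the commuting normal operators of heterodyne detection [14]. Their joint distribution is the Husimi distribution, whose second moment is at most $N+M$. Let $\Pi$ be the nearest-point projection onto $\mathcal A$, and define

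$$\tilde U(\phi)=\exp\!\big[i(\Pi\hat z)^\dagger H_\phi(\Pi\hat z)\big]. \tag{S1}$$

**Lemma 1.** *Let $\Psi$ be a unit vector of the input modes and any other system. Suppose that the input has at most $N$ photons on average and obeys Eq. (2). For $N\ge N_0$ and $|\phi|\le\delta\le N^{-1/2}$,*

$$\big\|(\hat U(\phi)-\tilde U(\phi))\,\Psi\otimes|0\rangle\big\|^2\le K\delta\sqrt N. \tag{S2}$$

*Proof.* Write $U(\phi)=e^{iH}$ with $\|H-H_\phi\|\le K|\phi|^2$, so that $\hat U=e^{i\hat a^\dagger H\hat a}$. Since $\hat b$ annihilates the vacuum,

$$(\hat z^\dagger H\hat z-\hat a^\dagger H\hat a)\,\Psi\otimes|0\rangle=(\operatorname{Tr}H)\,\Psi\otimes|0\rangle+\sum_{m,l}H_{ml}\,\hat a_m^\dagger\Psi\otimes|1_l\rangle.$$

The squared norm of this vector is

$$(\operatorname{Tr}H)^2+\operatorname{Tr}H^2+\langle\hat a^\dagger H^2\hat a\rangle\le\|H\|^2(M^2+M+N).$$

The evolution $e^{i\theta\hat a^\dagger H\hat a}$ preserves the photon number and the vacuum of $\hat b$. Duhamel's formula therefore gives

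$$\big\|(e^{i\hat z^\dagger H\hat z}-\hat U)\,\Psi\otimes|0\rangle\big\|^2\le\|H\|^2(M^2+M+N)\le K\delta^2N. \tag{S3}$$

The formula applies directly to vectors of bounded photon number. Truncation extends Eq. (S3) to $\Psi$.

It remains to compare two functions of $\hat z$. Put $\rho=\|z-\Pi z\|$ and $\Delta=z^\dagger Hz-(\Pi z)^\dagger H_\phi(\Pi z)$. Then

$$|\Delta|\le K\delta^2\|z\|^2+K\delta\rho\,(2\|z\|+\rho).$$

By Eq. (2) and the Cauchy–Schwarz inequality, the mean of $|\Delta|$ is at most $K(\delta^2N+\delta\sqrt N)$. Since $|e^{i\Delta}-1|^2\le2|\Delta|$ and $\delta\sqrt N\le1$, combining this with Eq. (S3) proves the lemma. ∎

## II. Estimation with a sparse spectrum

The next lemma turns sparseness of the generator spectrum into a bound on every estimator. Its scalar part is a concentration inequality of large-sieve type [15]. Band-limited weight functions were used for Heisenberg limits in Ref. [7].

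Let $h(s)=\sin s/(s\sin1)$. This function is at least 1 on $[-1,1]$, and its Fourier transform is supported on $[-1,1]$. For $\phi\in\mathbb R^m$ put $h_\delta(\phi)=\prod_ih(\phi_i/\delta)$. Then

$$\int h_\delta^2\,d\phi=(\pi\delta/\sin^21)^m\le3^m(2\delta)^m. \tag{S4}$$

**Lemma 2.** *Let $\Psi_\phi=\sum_{y\in\Lambda}e^{i\phi\cdot y}\Psi^y$, where $\Lambda\subset\mathbb R^m$ is finite and the $\Psi^y$ are vectors. Let $\lambda=(\phi_1,\dots,\phi_n)$, $\Lambda_\delta=\Lambda+[-1/\delta,1/\delta]^m$ and $D_\epsilon=[-1/\epsilon,1/\epsilon]^n$. Suppose that*

$$\operatorname{vol}_n\{y'\in D_\epsilon:\ y-(y',0)\in\Lambda_\delta\}\le\gamma\,\epsilon^{-n}\quad\text{for all }y\in\mathbb R^m. \tag{S5}$$

*Then every POVM $E$ with outcome $\hat\lambda\in\mathbb R^n$ satisfies*

$$\int_{|\phi|\le\delta}\langle\Psi_\phi|E(|\hat\lambda-\lambda|\le\epsilon)|\Psi_\phi\rangle\,d\phi\le\gamma\int h_\delta^2\,\|\Psi_\phi\|^2\,d\phi. \tag{S6}$$

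*In particular, if $\|\Psi_\phi\|\le1$ for all $\phi$, the success probability averaged over $|\phi|\le\delta$ is at most $3^m\gamma$.*

*Proof.* Let $u$ be a scalar trigonometric polynomial with frequencies in $\Lambda$. Then $G=h_\delta u$ is square integrable, and its Fourier transform $\hat G$ is supported in $\Lambda_\delta$. For fixed $\hat\lambda$ define

$$b(\phi)=\prod_{i\le n}h\Big(\frac{\phi_i-\hat\lambda_i}\epsilon\Big)=\Big(\frac{\epsilon}{2\sin1}\Big)^n\int_{D_\epsilon}e^{iy'\cdot(\lambda-\hat\lambda)}\,dy'.$$

The Cauchy–Schwarz inequality and Eq. (S5) give

$$|\widehat{bG}(y)|^2\le\Big(\frac{\epsilon}{2\sin1}\Big)^{2n}\gamma\,\epsilon^{-n}\int_{D_\epsilon}|\hat G(y-(y',0))|^2\,dy'.$$

Integrating over $y$ and using Plancherel's theorem, we get $\|bG\|_2^2\le\gamma(2\sin^21)^{-n}\|G\|_2^2\le\gamma\|G\|_2^2$. Since $bh_\delta\ge1$ on the region of integration below,

$$\int_{|\phi|\le\delta,\ |\lambda-\hat\lambda|\le\epsilon}|u|^2\,d\phi\le\gamma\int h_\delta^2|u|^2\,d\phi. \tag{S7}$$

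Now compress $E$ to the finite-dimensional span of the $\Psi^y$. There it has the form $e(\hat\lambda)\mu(d\hat\lambda)$, with $\mu$ a finite measure and $e(\hat\lambda)$ a positive matrix. Each component of $e(\hat\lambda)^{1/2}\Psi_\phi$ is a trigonometric polynomial with frequencies in $\Lambda$. Apply Eq. (S7) to each component, sum, and integrate over $\mu$. This gives Eq. (S6). ∎

## III. Proof of Proposition 1

We need two facts about polynomials. The first is Wongkew's tube bound [18]. Let $\Theta$ be a nonzero real polynomial of degree at most $D$ on $\mathbb R^n$, and let $0<\rho\le\ell$. In any ball of radius $\ell$, the points within distance $\rho$ of the zero set of $\Theta$ have volume at most $K(n,D)\rho\,\ell^{n-1}$.

The second is the classical Jacobian criterion for algebraic dependence. We include a proof because we need a uniform degree bound.

**Lemma 3.** *Let $F:\mathbb R^m\to\mathbb R^n$ have polynomial components of degree at most two and Jacobian rank less than $n$ everywhere. Then $\Theta\circ F=0$ for some nonzero polynomial $\Theta$ of degree at most $D(n)$.*

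*Proof.* Let the maximal rank $d<n$ be attained at $X_0$. Choose a $d$-dimensional affine subspace $\Sigma$ through $X_0$ along which the differential at $X_0$ is injective.

The polynomials of degree at most $D$ on $\mathbb R^n$ form a space of dimension $\binom{D+n}{n}$. Composition with $F|_\Sigma$ maps them linearly into a space of dimension at most $\binom{2D+n-1}{n-1}$. The first number exceeds the second for a sufficiently large $D=D(n)$. Hence some nonzero $\Theta$ satisfies $\Theta\circ F=0$ on $\Sigma$.

By the constant-rank theorem, every value that $F$ takes near $X_0$ is also taken on $\Sigma$. The polynomial $\Theta\circ F$ therefore vanishes on an open set, and so vanishes identically. ∎

We now prove the proposition. Choose a right inverse $L^+$ of $L$ and restrict the network to $\phi=L^+\lambda$. This cannot increase the Jacobian rank, and it rescales $\delta$ by a constant. If $\epsilon$ exceeds the rescaled $\delta$, Eq. (5) is trivial for large $K$. We may therefore assume that $p=n$ and $\lambda=\phi$.

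**Replacing the network.** Dilate all operations of the strategy to isometries, and let $\Psi_\phi$ be the final state. Define $\tilde\Psi_\phi$ by replacing each use of the network with the operator (S1) for $\mathcal A_j$, with fresh modes $\hat b$ in each run. This is a unit vector for every $\phi\in\mathbb R^n$.

As in the hybrid argument [16], replace the runs one at a time, starting from the last. Each difference then acts on a state of the true strategy, to which Lemma 1 applies. Hence

$$\|\Psi_\phi-\tilde\Psi_\phi\|^2\le K\delta\sqrt N\qquad(|\phi|\le\delta). \tag{S8}$$

**Locating the spectrum.** Approximate each projection $\Pi_j$ pointwise by measurable maps with finitely many values in $\mathcal A_j$. The corresponding unitaries converge strongly. By dominated convergence, it suffices to bound the average success probability uniformly over these approximations.

Expand each of the $\nu$ unitaries in its spectral projections. The intermediate isometries do not depend on $\phi$, so the frequencies of successive runs add, as in the polynomial method [17]. The final state has the form required in Lemma 2, with

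$$\Lambda\subset F(\mathcal A_1\times\dots\times\mathcal A_\nu).$$

**Bounding the success probability.** By Lemma 3, $\Lambda$ lies in the zero set of a nonzero polynomial of degree at most $D(n)$. Apply Wongkew's bound with $\rho=\sqrt n/\delta$ and $\ell=\sqrt n/\epsilon$. It shows that $\Lambda_\delta$ meets each cube of side $2/\epsilon$ in volume at most $K\delta^{-1}\epsilon^{1-n}$. Thus Eq. (S5) holds with $\gamma=K\epsilon/\delta$, and the average success probability for $\tilde\Psi_\phi$ is at most $K\epsilon/\delta$.

For any operator $0\le E\le I$,

$$\langle\Psi|E|\Psi\rangle\le2\langle\tilde\Psi|E|\tilde\Psi\rangle+2\|\Psi-\tilde\Psi\|^2. \tag{S9}$$

Together with Eq. (S8), this proves Eq. (5).

**Subspaces chosen from outcomes.** Keep a copy of each outcome in a register that is never changed afterwards, and let these registers control the projections $\Pi_j$. Lemma 1 is unaffected, since its proof uses only averages. The state $\tilde\Psi_\phi$ is now an orthogonal sum over outcome records, and the final POVM is block diagonal. Each block has its own set $\Lambda$, which obeys Eq. (S5) with the same $\gamma$. Summing Eq. (S6) over the blocks gives the same bound. ∎

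## IV. Proof of Corollaries 1 and 2

Write $z_j=\alpha+\zeta_j$, with $\zeta_j\in\mathbb R^k$ for squeezed inputs and $\zeta_j\in\mathbb C^k$ for general inputs. Then

$$z_j^\dagger H_vz_j=\alpha^\dagger H_v\alpha+\zeta_j^\dagger C_v\zeta_j+2\operatorname{Re}(g_v^\dagger\zeta_j).$$

In the complex case $C_v=PH_vP$ and $g_v=PH_v\alpha$. In the real case one takes their real parts. Differentiating shows that $v$ is orthogonal to the range of the Jacobian exactly when

$$C_v\zeta_j+g_v=0\qquad(j=1,\dots,\nu). \tag{S10}$$

The Jacobian rank is therefore at most the rank of the linear map $(C,g)\mapsto(C\zeta_j+g)_{j\le\nu}$ on the space of all pairs. That space has real dimension $k(k+3)/2$ in the real case and $k(k+2)$ in the complex case.

The differences $\zeta_j-\zeta_1$ span at most $\nu-1$ dimensions over the relevant field, so their orthogonal complement has dimension at least $t$. Any symmetric or Hermitian $C$ supported on this complement, together with $g=-C\zeta_1$, lies in the kernel. The kernel thus has real dimension at least $t(t+1)/2$ or $t^2$, respectively. Proposition 1 now gives Eqs. (6) and (7).

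For varying subspaces we use $d\le\sum_j\dim_{\mathbb R}\mathcal A_j$, which equals $\nu k$ or $2\nu k$. This proves Corollary 1.

The second entry in Eq. (6) is strictly increasing in $k$, and it equals $(\nu-1)(\nu+2)/2$ at $k=\nu-1$. Under the hypothesis of Corollary 2 we must therefore have $k\ge\nu-1$. Then Eq. (6) reads $p\le\nu k-(\nu-1)(\nu-2)/2$, which is Eq. (8). ∎

## V. Asymptotic form of the Gaussian output

For attainability we need control over the whole range $|\phi|\le R/\sqrt N$, where the bound of Lemma 1 is no longer small.

Let $\bar q+i\bar p=\sqrt{2N}\alpha_0$ and $Q=I-P$. Introduce the canonical pairs

$$\hat x=\frac{P(\hat q-\bar q)}{\sqrt{2N}},\quad \hat\pi=\sqrt{2N}\,P(\hat p-\bar p),\qquad \hat\xi=Q(\hat q-\bar q),\quad \hat\eta=Q(\hat p-\bar p).$$

For each $N$, the $(x,\xi)$ representation identifies the state space with the fixed space $L^2(\mathbb R^M)$. In it the probe $\psi_N$ is a centered Gaussian state with $\operatorname{Var}\hat x_a=e^{2r_a}/4N$. It converges to a fixed Gaussian state $\chi_\infty$.

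**Lemma 4.** *Define $\chi_{N,\phi}$ by*

$$\hat U(\phi)\psi_N=e^{iN\phi\cdot f(\hat x)}\chi_{N,\phi}. \tag{S11}$$

*(a) For each $R$, the vectors $\chi_{N,\phi}$ with $N$ large and $|\phi|\le R/\sqrt N$ lie in a fixed compact set.*

*(b) If $\delta_N\sqrt N\to0$, then $\chi_{N,\phi}\to\chi_\infty$ up to a phase, uniformly for $|\phi|\le\delta_N$.*

*Proof.* Let $O(b)$ denote an affine function of the quadratures whose root-mean-square value in $\psi_N$ is at most a constant times $b$. Then

$$\hat q=\sqrt{2N}(\operatorname{Re}\alpha_0+\hat x)+O(1),\qquad \hat p=\sqrt{2N}\operatorname{Im}\alpha_0+O(1).$$

The network maps $\hat q+i\hat p$ to $U(\hat q+i\hat p)$, and $U$ differs from $I+A_\phi+iB_\phi$ at order $|\phi|^2$. The output operators are therefore

$$\hat x'=\hat x+O(|\phi|),\qquad \hat\xi'=\hat\xi+O(\sqrt N|\phi|),\qquad \hat\eta'=\hat\eta+O(\sqrt N|\phi|),$$

$$\hat\pi'=\hat\pi+2N(C_\phi\hat x+g_\phi)+O(\sqrt N|\phi|+N|\phi|^2).$$

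Applying $e^{-iN\phi\cdot f(\hat x)}$ afterwards changes only $\hat\pi'$, which becomes

$$\hat\pi'-2N(C_\phi\hat x'+g_\phi)=\hat\pi+O(\sqrt N|\phi|+N|\phi|^2).$$

For $|\phi|\le R/\sqrt N$, all second moments of $\chi_{N,\phi}$ are thus bounded. The unit vectors of bounded mean oscillator energy on finitely many modes form a compact set, which proves (a).

In case (b), the first and second moments converge uniformly to those of $\chi_\infty$. The state $\chi_{N,\phi}$ is pure and Gaussian, so up to a phase it depends continuously on these moments. ∎

The state of $\nu$ copies is consequently $e^{iN\phi\cdot F(X)}\chi_{N,\phi}^{\otimes\nu}$.

## VI. Proof of Proposition 2 and Corollary 3

A matrix with polynomial entries has its maximal rank on an open set of full measure. We call this its generic rank.

We also use linear changes of parameters. Given a basis $w_1,\dots,w_p$, take the numbers $w_\ell\cdot\phi$ as new parameters and expand $F$ in the same basis. This leaves $\phi\cdot F$ unchanged and turns each $w_\ell$ into a coordinate vector.

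### A. Attainability

The measurement is a covariant measurement in Holevo's sense [19], conjugate to the relevant components of $F$.

Choose the basis so that its first $n$ elements span $\mathcal W_\nu$. Write $\phi=(\lambda,\lambda'')$ and $F=(F',F'')$ accordingly. The range of $J$ contains the first $n$ coordinate vectors almost everywhere. Hence the generic Jacobian ranks of $F$ and $F''$ obey $d=n+d''$.

Consider a point where both ranks are maximal, and choose $d''$ components of $F''$ with independent differentials. These components and the $n$ components of $F'$ have independent differentials. We can therefore complete them to local coordinates $(y,u)$ ranging over a box, with $y=F'$ and with the chosen components among the $u$. The differentials of all components of $F''$ lie in the span of the chosen ones. Thus $F''$ depends only on $u$ in this chart.

Countably many such charts cover $\mathbb R^{k\nu}$ up to a null set. Choose disjoint Borel subsets $O_a$ of the charts with the same union. Define

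$$(\mathcal J\chi)_a(y,u)=\Big|\det\frac{\partial X}{\partial(y,u)}\Big|^{1/2}(1_{O_a}\chi)\big(X(y,u)\big),$$

extended by zero outside the box. The variables $\xi$ of the unsqueezed modes are left untouched. By the change-of-variables formula, $\mathcal J$ is an isometry into $\bigoplus_aL^2(\mathbb R^n\times\mathbb R^{k\nu-n})$, and

$$\big(\mathcal Je^{iN\phi\cdot F}\chi\big)_a=e^{iN\lambda\cdot y}\,e^{iN\lambda''\cdot F_a''(u)}\,(\mathcal J\chi)_a. \tag{S12}$$

Apply $\mathcal J$, measure the $n$ commuting momenta $-i\partial_y$, and divide the outcome by $N$ to obtain $\hat\lambda$. The first factor in Eq. (S12) shifts the momenta by $N\lambda$, and the second commutes with them. The scaled error $N(\hat\lambda-\lambda)$ is therefore distributed as $-i\partial_y$ in the state $\mathcal J\chi_{N,\phi}^{\otimes\nu}$.

The spectral projection onto momenta larger than $T$ tends strongly to zero as $T\to\infty$. Strong convergence of projections is uniform on compact sets of vectors. By Lemma 4(a), the probability that $|\hat\lambda-\lambda|>T/N$ tends to zero uniformly in large $N$ and $|\phi|\le R/\sqrt N$. This proves part (a). ∎

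### B. Impossibility outside $\mathcal W_\nu$

Let $w\notin\mathcal W_\nu$. Choose the basis with $w_1=w$, and write $F=(F_1,F'')$.

The generic Jacobian rank of $F''$ is $d$ or $d-1$. In the second case the first coordinate vector would lie in the range of $J$ almost everywhere, so the rank is $d$. Let $\Omega$ be the open set of full measure where it is attained. Near each point of $\Omega$, the constant-rank theorem expresses $F_1$ as a smooth function of $F''$. After shrinking the neighborhood, we may take this function to be globally Lipschitz.

Fix $\tau>0$ and choose a compact set $\mathcal K\subset\Omega$ with $\|1_{\mathcal K^c}\chi_\infty^{\otimes\nu}\|^2\le\tau$. The set $F(\mathcal K)$ lies in finitely many Lipschitz graphs $y_1=\varphi(y'')$. The same is true of $NF(\mathcal K)$, with the same number of graphs and the same Lipschitz constants.

Each line parallel to the first axis therefore meets $NF(\mathcal K)+[-1/\delta,1/\delta]^p$ in length at most $K_\tau/\delta$. Thus every finite $\Lambda\subset NF(\mathcal K)$ satisfies Eq. (S5) with $n=1$ and $\gamma=K_\tau\epsilon/\delta$.

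Approximate $F$ on $\mathcal K$ by maps with finitely many values in $F(\mathcal K)$, as in Sec. III. Lemma 2 then bounds the average success probability for the vectors $e^{iN\phi\cdot F}1_{\mathcal K}\chi_\infty^{\otimes\nu}$ by $3^pK_\tau\epsilon/\delta$.

Given $\epsilon_N=o(N^{-1/2})$, set $\delta_N=\epsilon_N^{1/2}N^{-1/4}$. Both $\epsilon_N/\delta_N$ and $\delta_N\sqrt N$ tend to zero. By Lemma 4(b), for $|\phi|\le\delta_N$ the true state lies within $\sqrt\tau+o(1)$ of these vectors, up to a phase. Equation (S9) gives, for every $R>0$,

$$\limsup_N\mathcal P(\epsilon_N,R/\sqrt N)\le\limsup_N\mathcal P(\epsilon_N,\delta_N)\le2\tau.$$

Since $\tau$ is arbitrary, part (b) follows. ∎

### C. Proof of Corollary 3

For $\nu\ge k+1$, almost every tuple $x_1,\dots,x_\nu$ affinely spans $\mathbb R^k$. The equations $C_vx_j+g_v=0$ then force $C_v=0$ and $g_v=0$. Hence the orthogonal complement of the range of $J(X)$ is $\ker\mathcal F_{\rm HS}$, which proves the first claim.

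Now let $p=\operatorname{rank}\mathcal F_{\rm HS}=k(k+3)/2$. Then $v\mapsto(C_v,g_v)$ is a bijection onto $\operatorname{Sym}(k,\mathbb R)\oplus\mathbb R^k$. Adding a run can only enlarge the range of $J$, so it suffices to prove $\mathcal W_k=\{0\}$.

Let $(e,e_0)\in\mathbb R^k\times\mathbb R$ be the vector of signed maximal minors of the $k\times(k+1)$ matrix with rows $(x_j^{\mathsf T},1)$. It satisfies $e^{\mathsf T}x_j+e_0=0$ for all $j$. The vector $v(X)$ corresponding to the pair $(ee^{\mathsf T},e_0e)$ is therefore orthogonal to the range of $J(X)$.

For $w\in\mathcal W_k$, the polynomial $w\cdot v(X)$ vanishes almost everywhere, and hence identically. Every affine hyperplane is spanned by $k$ points, so $w$ annihilates every pair $(ee^{\mathsf T},e_0e)$. Those with $e_0=0$ span $\operatorname{Sym}(k,\mathbb R)$, and varying $e_0$ supplies $\mathbb R^k$. Thus $w=0$. ∎

## VII. Proof of Proposition 3 and Corollary 4

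If $J(X)$ has rank $p$ at one point, it has rank $p$ almost everywhere. Proposition 2 then gives Heisenberg scaling for all parameters. It therefore suffices to find one point at which Eq. (S10) forces $v=0$.

**Real generators.** The real matrices in $\mathcal S_\nu$ form a space of dimension $k(k+3)/2-t(t+1)/2$. For such a generator, $C_v$ is the block $C$ and $g_v$ is a fixed nonzero multiple of $g$. Take $\zeta_1=0$, and let $\zeta_{j+1}$ be the $j$th coordinate vector for $j\le\min\{\nu-1,k\}$.

Equation (S10) gives $g=0$ and shows that all columns of $C$ with index below $\nu$ vanish. By symmetry, so do the corresponding rows. The remaining entries vanish by Eq. (12). This proves Proposition 3(a).

**Two-mode squeezed probes.** Send $2k$ equally squeezed SMSS through the fixed passive unitary

$$V=\frac1{\sqrt2}\begin{pmatrix}I_k&iI_k\\ I_k&-iI_k\end{pmatrix}.$$

This prepares $k$ two-mode squeezed vacua. Send the first $k$ outputs into the network and retain the others.

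The preparation, the network and the idlers together form a passive network with $2k$ squeezed inputs, to which Proposition 2 applies. Its antisqueezed coordinates $(x',x'')\in\mathbb R^{2k}$ enter the generators only through $\zeta=(x'+ix'')/\sqrt2$, which ranges over $\mathbb C^k$. Its Jacobian is therefore governed by the complex form of Eq. (S10). The same points $\zeta_j$ as above force $v=0$. Since $\dim\mathcal S_\nu=k(k+2)-t^2$, Proposition 3(b) follows. ∎

**Proof of Corollary 4.** For $\mathcal A_j=\mathbb C^M$, Eq. (S10) becomes $H_vz_j=0$ for all $j$. The total QFIM of the coherent probes $z_1,\dots,z_\nu$ satisfies

$$v^{\mathsf T}\mathcal Fv=4\sum_j\|H_vz_j\|^2.$$

Hence (ii) is equivalent to $d=p$. Proposition 1 shows that (i) implies $d=p$. The two-mode squeezed construction with $k=M$ and no displacement shows that $d=p$ implies (iii). Finally, (iii) implies (i) by definition.

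For the full group ${\rm U}(M)$, the matrix $H_v$ ranges over all Hermitian matrices. A nonzero Hermitian matrix annihilates $z_1,\dots,z_\nu$ exactly when these vectors fail to span $\mathbb C^M$. Condition (ii) therefore holds if and only if $\nu\ge M$. ∎
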